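# Equilibria out of reach: a sharp threshold for the residual force in non-reciprocal random systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian force fields on the $N$-dimensional sphere have exponentially many equilibria, some of them stable when the reciprocity $\alpha$ is close to 1. Mean-field studies indicate that the flow never reaches them. We prove that, for every $\alpha<1$, the same is true of any procedure that evaluates the force at most $cN$ times. The smallest reachable force has a sharp threshold $r_*(\alpha)$. It is explicit at $\alpha=0$, of order $(1-\alpha)^2$ in pure models, and of order $(1-\alpha)^{5/2}$ in mixed models. As a consequence, the finite-$N$ flow stays away from all equilibria up to times of order $\sqrt N$. We also show that the linear law conjectured for its stationary Lagrange multiplier is false.

*Road-map.* Sec. 1 introduces the problem and Sec. 2 states the results. Sec. 3 reduces the problem to a deterministic minimization, which is bounded from below in Sec. 4 and from above in Sec. 5. Secs. 6 and 7 treat the flow, and Sec. 8 lists open questions.

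## 1. Introduction

Chapter 2 of Pacco's thesis [1], based on [2], compares the dynamics of a non-reciprocal system with the Kac–Rice statistics of its equilibria. At $\alpha=0$ the comparison is exact, within the stationary solution of dynamical mean-field theory (DMFT). For $0<\alpha<1$ it is numerical. The force does not vanish at long times, and the Lagrange multiplier stays below the value $\lambda_{ms}$ of the marginally stable equilibria.

We ask whether this separation is an accident of one equation of motion. It is not. We prove it for every $\alpha<1$, at finite $N$, and for arbitrary dynamics driven by the force, including dynamics with memory, noise or adaptive control.

**Previous work.** The destruction of aging by non-reciprocity goes back to [3]. Fournier and Urbani [4] recently integrated the DMFT of confined versions of the model. They found chaos, with a squared force of order $(1-\alpha)^{5/2}$. Equilibria were counted in [5], and exponentially many stable ones were proved to exist for large $p$ in [6]. Whether stable equilibria can suppress chaos is asked in [7], for a Euclidean model.

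At $\alpha=1$, Hessian descent and incremental message passing find approximate equilibria [8], while strictly stable ones are hard to find [9]. Montanari and Subag [10] determined the threshold of Lipschitz algorithms for systems of independent random equations. Their algorithms use the transposed Jacobian, which a force-driven dynamics does not have. For linear systems, the cost of lacking the transpose is known in the worst case [11].

We borrow three ideas: Gaussian conditioning with orthogonalized iterates [12], incremental algorithms [8], and Lance's interpolation by triangular operators [13]. The versions needed here are proved below.

## 2. The model and the results

### 2.1 Force field

We rescale the spherical model of [1], without ferromagnetic term, to the unit sphere. The force is a centered Gaussian field with
$$
\mathbb E[f_i(x)f_j(y)]=\frac1N\big[\delta_{ij}\Phi(x\cdot y)+\alpha\,\Phi'(x\cdot y)\,x_jy_i\big],\qquad \Phi(u)=\sum_{k=1}^dc_ku^k .
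$$
Here $\alpha\in[0,1]$, $c_k\ge0$, and $\Phi$ is not linear. The model is *pure* if $\Phi$ is a monomial and *mixed* otherwise. The flow is
$$
\dot x=F(x):=f(x)-\lambda(x)x,\qquad \lambda(x)=x\cdot f(x). \tag{1}
$$
We choose units with $\Phi'(1)=1$, so that $\lambda_{ms}=1+\alpha$, and we set
$$
\varepsilon=1-\alpha,\qquad \beta=\Phi''(1),\qquad h_*=\int_0^1\sqrt{\Phi'(q)}\,dq .
$$

A *procedure with $T$ evaluations* chooses points $x_1,\dots,x_T\in\mathbb R^N$ in sequence. Each point is an arbitrary measurable function of an independent random seed and of the values of $f$ at the earlier points. The output is $x_T$, which must be a unit vector.

"With high probability" (w.h.p.) means with probability at least $1-e^{-cN}$ for large $N$. The constants $c,C>0$ depend only on $\Phi$ and on the tolerance $\eta$, when there is one.

### 2.2 Schemes

For a Euclidean space $E$, let
$$
\mathcal H(E)=\bigoplus_{k:\,c_k>0}\mathrm{Sym}^kE,\qquad \phi(x)=\bigoplus_k\sqrt{c_k}\,x^{\otimes k}.
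$$
Then $\langle\phi(x),\phi(y)\rangle=\Phi(x\cdot y)$, and the vectors $\phi(x)$, $x\in E$, span $\mathcal H(E)$. Differentiating gives
$$
\langle D\phi(x)v,D\phi(y)v'\rangle=\Phi'(x\cdot y)\,v\cdot v'+\Phi''(x\cdot y)(v\cdot y)(v'\cdot x). \tag{2}
$$

A *scheme* consists of a unit vector $x\in\mathbb R^n$, for any $n$, and a linear map $W:\mathcal H(\mathbb R^n)\to\mathbb R^n$ such that
$$
\|W\|\le1,\qquad |W\phi(x)|=|\phi(x)|,\qquad W^*e_j\in\mathcal H(E_{j-1})\ \text{ for all } j,
$$
where $E_j=\mathrm{span}(e_1,\dots,e_j)$. The last condition expresses causality. To a scheme we associate
$$
a=W\phi(x),\quad \psi=W^*x,\quad b=D\phi(x)^*\psi,\quad \lambda=x\cdot(a+\alpha b),\quad r=|a+\alpha b-\lambda x| .
$$
Let $r_*(\alpha)$ be the infimum of the residual $r$ over all schemes.

### 2.3 Summary of contributions

**Theorem 1 (threshold).** Let $\eta>0$.

(a) Every procedure with at most $cN$ evaluations has $|F(x_T)|\ge r_*-\eta$ w.h.p.

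(b) Some procedure, with a number of evaluations independent of $N$, has $|F(x_T)|\le r_*+\eta$ w.h.p.

**Theorem 2 (size of the threshold).** We have $r_*(0)^2=\Phi(1)-h_*^2$. For all $\alpha\in[0,1]$,
$$
\text{pure models:}\quad c\,\varepsilon^2\le r_*\le C\varepsilon^2,\qquad\qquad
\text{mixed models:}\quad c\,\varepsilon^{5/2}\le r_*\le C\varepsilon^{5/2}.
$$

**Corollary 3 (the flow).** Let $x(0)$ be a unit vector independent of $f$, and let $\eta>0$. W.h.p., for all $t\le c\sqrt N$, the solution of (1) has speed at least $r_*-\eta$. It also stays at distance at least $(r_*-\eta)/C$ from every equilibrium. In the pure model of degree $k$, moreover,
$$
|\lambda(x(t))|\le\lambda_{ms}-\frac{k-1}{k+1}(1-\alpha)+\eta. \tag{3}
$$

The bound (3) proves the linear gap below marginality that is seen numerically in [1,2]. For $\Phi(u)=2g^2u^2$, the thesis further conjectures that the stationary multiplier is exactly
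$$
\lambda_{fit}=4g\alpha+\frac{2g}{\sqrt3}(1-\alpha)=\frac{2g}{\sqrt3}\big[1+(2\sqrt3-1)\alpha\big].
$$

**Theorem 4 (the linear law is false).** For $\Phi(u)=2g^2u^2$, consider any family of stationary DMFT solutions with integrable response and with correlation decreasing to zero. As $\alpha\to0$,
$$
\lambda_\infty=\frac{2g}{\sqrt3}\big[1+(6\pi^2-57)\,\alpha+o(\alpha)\big].
$$

Note that $6\pi^2-57\approx2.218$, whereas $2\sqrt3-1\approx2.464$. Theorem 4 concerns the stationary state that the conjecture presupposes. The other three results assume neither DMFT nor stationarity.

## 3. From procedures to schemes

### 3.1 A normal form for the force

Write $f=G\phi$, where $G:\mathcal H(\mathbb R^N)\to\mathbb R^N$ is a Gaussian linear map. Let $\partial_v$ act on degree $k$ as $\sqrt k$ times contraction with $v$. The covariance of $f$ becomes
$$
N\,\mathbb E[(u\cdot G\xi)(v\cdot G\xi')]=(u\cdot v)\langle\xi,\xi'\rangle+\alpha\langle\partial_v\xi,\partial_u\xi'\rangle. \tag{4}
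$$
We use two facts. First, $\partial_v\xi=0$ if $\xi\in\mathcal H(U)$ and $v\perp U$. Second,
$$
\langle\partial_z\phi(x),\partial_u\xi\rangle=(z\cdot x)\langle D\phi(x)u,\xi\rangle. \tag{5}
$$

Given a procedure, let $\xi_1,\xi_2,\dots$ be the Gram–Schmidt orthonormalization of $\phi(x_1),\phi(x_2),\dots$. We skip the steps at which $\phi(x_j)$ lies in the span of its predecessors, since they reveal nothing. Set
$$
U_j=\mathrm{span}\big(x_1,f(x_1),\dots,f(x_{j-1}),x_j\big),\qquad z_j=P_{U_j^\perp}G\xi_j,\qquad \hat W=\sum_j\frac{z_j}{|z_j|}\,\xi_j^{\top}.
$$
The $z_j$ are mutually orthogonal, and $\xi_j\in\mathcal H(U_j)$. Let $u_1,u_2,\dots$ be the Gram–Schmidt basis of $x_1,z_1,x_2,z_2,\dots$. In this basis $(\hat W,x_T)$ is a scheme.

**Lemma 5.** If $T\le cN$, then w.h.p. the output $x=x_T$ satisfies
$$
|f(x)-\hat W\phi(x)-\alpha D\phi(x)^*\hat W^*x|\le\eta .
$$

*Proof. Step 1: resampling.* Condition on the seed and on the first $j-1$ answers. By (4), $z_j$ has law $\mathcal N(0,P_{U_j^\perp}/N)$. It is independent of $G-\Lambda_j(z_j)$, where the regression $\Lambda_j$ is defined by
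$$
u\cdot\Lambda_j(z)\xi=(u\cdot z)\langle\xi,\xi_j\rangle+\alpha\langle\partial_z\xi,\partial_u\xi_j\rangle,\qquad z\perp U_j .
$$
Also $\Lambda_j(z)\xi_i=0$ for $i<j$. Replacing $z_j$ by an independent copy therefore preserves both the law of $G$ and the earlier answers.

We may thus construct $G$ as follows. Take a copy $G'$ of $G$ and independent vectors $\zeta_j\sim\mathcal N(0,I/N)$. Put $G_0=G'$. Run the procedure on $G_{j-1}$ to obtain $U_j$ and $\xi_j$, and set
$$
z_j'=P_{U_j^\perp}G_{j-1}\xi_j,\qquad z_j=P_{U_j^\perp}\zeta_j,\qquad G_j=G_{j-1}+\Lambda_j(z_j-z_j').
$$
Finally take $G=G_T$.

For $i<j$, the vector $\Lambda_i(z)\xi_j$ lies in $U_i$ and depends on $z$ only through $P_{U_j}z$. Hence $z_j'=P_{U_j^\perp}G'\xi_j$.

Let $W_0=\sum z_j\xi_j^\top$, $W'=\sum z_j'\xi_j^\top$ and $U=U_T$. Since $\phi(x)$ lies in the span of the $\xi_j$, we have $(G'-W')\phi(x)\in U$. Summing the $\Lambda_j$ with the help of (5) gives
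$$
f(x)-W_0\phi(x)-\alpha D\phi(x)^*W_0^*x=P_UG'\phi(x)-P_UW'\phi(x)-\alpha D\phi(x)^*(P_UW')^*x. \tag{6}
$$

*Step 2: the right side is small.* Call $P_VG'|_{\mathcal H(V)}$ the *restriction* of $G'$ to $V$. The $j$-th answer is
$$
G\xi_j=z_j+P_{U_j}G'\xi_j+\sum_{i<j}\Lambda_i(z_i-P_{U_j}z_i')\xi_j .
$$
It depends on $G'$ only through its restriction to $U_j$. Condition on the seed and on the $\zeta_j$. Each $u_l$ is then determined by the restriction of $G'$ to $V_{l-1}=\mathrm{span}(u_1,\dots,u_{l-1})$.

The law of $G'$ is invariant under rotations that fix $V_{l-1}$ pointwise, and these rotations leave that restriction unchanged. Extend the basis, if necessary, to $2T$ vectors. By induction, the restriction written in this basis has the law of the restriction to a fixed subspace of dimension $2T$. It consists of at most $d$ Gaussian multilinear forms, whose values on unit vectors have variance $O(1/N)$. A net argument gives
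$$
\mathbb P\big(|P_UG'\phi(x)|>\eta'\big)\le e^{CT-c\eta'^2N}.
$$

The nonzero entries in row $l$ of $P_UW'$ are the numbers $u_l\cdot G'\xi_j$ with $U_j\subset V_{l-1}$. By (4), given the restriction to $V_{l-1}$, they are independent $\mathcal N(0,1/N)$ variables. For fixed unit coordinate vectors $s,s'$, the quantity $s^\top P_UW's'$ is therefore a martingale with conditionally Gaussian increments and total variance at most $1/N$. A second net argument gives the same tail bound for $\|P_UW'\|$.

Finally, $\|\hat W-W_0\|=\max_j\big||z_j|-1\big|$ is small by the $\chi^2$ tail bound. Take $\eta'$ small, then $T/N$ small, and use (6). ∎

### 3.2 Proof of Theorem 1

Part (a) follows from Lemma 5 by projecting orthogonally to $x$.

For (b), fix a scheme $(W,x)$ with $r\le r_*+\eta/2$. Write $I-WW^*=LL^\top$ with $L$ lower triangular. We build orthonormal vectors $\hat e_j\in\mathbb R^N$ and identify $\hat e_j$ with $e_j$. Step $j$ has three parts.

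1. Evaluate $f$ at finitely many points of $E_{j-1}$ whose images under $\phi$ span $\mathcal H(E_{j-1})$. The procedure then knows $\hat W$ on this space, where it is an isometry.
2. Evaluate $f$ at a unit vector $o_j$ orthogonal to everything seen so far. The vectors $o_i$ are then orthonormal, and orthogonal to all the $z$'s, past and future.
3. Set $\hat e_j=\hat W(W^*e_j)+\sum_{i\le j}L_{ji}o_i$.

The Gram matrix of the $\hat e_j$ is $WW^*+LL^\top=I$, and $\hat W^*\hat e_j=W^*e_j$. Output the point identified with $x$.

We have $\hat W^*x=\psi$. The projection of $\hat W\phi(x)$ on the span of the $\hat e_j$ is $a$. Since $|a|=|\phi(x)|$, this forces $\hat W\phi(x)=a$. Lemma 5 now gives $|F(x)|\le r+\eta/2$ w.h.p. ∎

## 4. Lower bounds on the residual

### 4.1 The radial force

**Lemma 6.** Every scheme satisfies $|x\cdot a|\le h_*$.

*Proof.* Let $q_j=|P_{E_j}x|^2$ and $t_j=\sqrt{\Phi'(q_j)}$ for $j\ge1$, with $q_0=t_0=0$. Let $\psi_j$ and $\Delta_j$ be the components of $\psi$ and $\phi(x)$ in $\mathcal H(E_j)\ominus\mathcal H(E_{j-1})$. Then $|\Delta_j|^2=\Phi(q_j)-\Phi(q_{j-1})$, and causality gives $\sum_{i\ge j}|\psi_i|^2\le1-q_j$. Summation by parts yields
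$$
\sum_jt_j|\psi_j|^2\le\sum_{j<n}t_j(q_{j+1}-q_j)\le h_* .
$$
Also $\sum_j|\Delta_j|^2/t_j\le h_*$, where terms with $t_j=0$ are omitted because they have $\Delta_j=0$. Apply Cauchy–Schwarz to $x\cdot a=\sum_j\langle\psi_j,\Delta_j\rangle$. ∎

At $\alpha=0$ this gives $r^2=\Phi(1)-(x\cdot a)^2\ge\Phi(1)-h_*^2$.

In the pure model of degree $k$, we have $D\phi(x)x=k\phi(x)$ and $h_*=2/(k+1)$. Hence
$$
|\lambda|=(1+\alpha k)|x\cdot a|\le1+\alpha-\frac{k-1}{k+1}\,\varepsilon\le 1+\alpha-\frac\varepsilon3 . \tag{7}
$$

### 4.2 An inequality on the last coordinates

Embed $\mathbb R^n$ in $L^2[0,n]$ by $e_j\mapsto\mathbf 1_{[j-1,j]}$, and extend $W$ by zero. Let $Q$ be multiplication by the indicator of a *window* $[s,n]$. Causality gives $W^*(\ker Q)\subset\mathcal H(\ker Q)$.

The weight $\delta=|Qx|^2$ of the window varies continuously from 1 to 0 as $s$ increases. For $\delta>0$ write
$$
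Qa=\bar a\,Qx+\tilde a,\qquad Qb=\bar b\,Qx+\tilde b,\qquad \tilde a,\tilde b\perp Qx,
$$
and set
$$
A=\frac{|\tilde a|}{\sqrt\delta},\qquad B=\frac{|\tilde b|}{\sqrt\delta},\qquad \rho=\frac r{\sqrt\delta},\qquad \omega=\frac1{\sqrt{1+\beta\delta}},\qquad m=1-\bar a\bar b .
$$
Restricting the residual vector to the window gives
$$
A\le\alpha B+\rho,\qquad |\bar a+\alpha\bar b-\lambda|\le\rho. \tag{8}
$$

The next lemma says that causality also bounds $B$ by $A$. For $\alpha<1$ this competes with (8).

**Lemma 7.** On every window,
$$
\text{(i) }|\bar a|B\le A,\qquad\text{(ii) }\bar a^2\ge\omega^2-A^2,\qquad\text{(iii) }\omega B\le A,\qquad\text{(iv) }\omega m\le AB+A-\omega B .
$$

*Proof.* The contraction $W$ preserves the norm of $\phi(x)$, so $W^*a=\phi(x)$. Also $D\phi(x)^*\phi(x)=x$. Therefore, for every real $\tau$,
$$
x-\tau b=D\phi(x)^*W^*(a-\tau x).
$$
If $v=Qv$, then $D\phi(x)v\perp\mathcal H(\ker Q)$. Causality and (2) then give
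$$
|v\cdot(x-\tau b)|^2\le\big(|v|^2+\beta(v\cdot x)^2\big)\,|Q(a-\tau x)|^2 .
$$
Optimizing over $v$, we obtain
$$
\tau^2B^2+\omega^2(1-\tau\bar b)^2\le A^2+(\bar a-\tau)^2\qquad\text{for all }\tau. \tag{9}
$$

The choice $\tau=0$ gives (ii). The choices $\tau=\bar a$, $\tau\to\infty$ and $\tau=1/\bar b$ give, respectively,
$$
\bar a^2B^2+\omega^2m^2\le A^2,\qquad B^2+\omega^2\bar b^2\le1,\qquad B^2\le\bar b^2A^2+m^2 .
$$
When $\bar b=0$, the third inequality follows from the second. The first implies (i).

Adding the first to $\omega^2$ times the third gives $B^2(\omega^2+\bar a^2)\le A^2(1+\omega^2\bar b^2)$. Using (ii) on the left and the second inequality on the right, we get $B^2(2\omega^2-A^2)\le A^2(2-B^2)$. This is (iii).

The discriminant condition for the quadratic inequality (9) expands to
$$
\omega^2m^2+A^2B^2+\omega^2\bar b^2A^2+\bar a^2B^2\le A^2+\omega^2B^2 .
$$
The last two terms on the left add up to at least $2\omega AB(1-m)$. Hence $(\omega m-AB)^2\le(A-\omega B)^2$, which together with (iii) gives (iv). ∎

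### 4.3 All models

Let $\varepsilon>0$ and $\varepsilon_0=\min(\varepsilon,1-\Phi(1))$. Note that $1-\Phi(1)=\sum(k-1)c_k$ lies in $(0,\beta/2]$. We claim that
$$
r^2\ge\frac{\varepsilon_0^5}{512\,\beta}. \tag{10}
$$
Suppose not, and take a window of weight $\delta_0=\varepsilon_0/(8\beta)$. There $\alpha/\omega\le1-\varepsilon_0/2$. So (8) and (iii) give $A\le2\rho/\varepsilon_0<\varepsilon_0/4$, and (ii) gives $|\bar a|\ge1-\varepsilon_0/4$.

On the full window, $|\bar a|\le|a|=\sqrt{\Phi(1)}\le1-\varepsilon_0/2$. By continuity, some window containing the first one has $|\bar a|=1-\varepsilon_0/2$.

On this larger window, (i) gives $\alpha B\le(1-\varepsilon_0/2)A$. Then (8) gives $|\tilde a|\le2r/\varepsilon_0$. But the values of $\bar a$ on the two windows differ by at least $\varepsilon_0/4$. Projecting $\tilde a$ on the vector $Qx$ of the smaller window shows that $|\tilde a|\ge\sqrt{\delta_0}\,\varepsilon_0/4$. These two bounds imply (10), a contradiction.

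Since $\varepsilon_0\ge(1-\Phi(1))\varepsilon$, this proves the lower bound for mixed models.

### 4.4 Pure models

Suppose that $\varepsilon>0$ and $r\le\varepsilon^2/(50\sqrt\beta)$, and take $\delta=\varepsilon/(25\beta)$. Then
$$
\rho\le\varepsilon^{3/2}/10,\qquad \omega^2\ge25/26,\qquad \alpha/\omega\le1-\varepsilon/2 .
$$
As before, $A\le2\rho/\varepsilon$, so $A^2\le\varepsilon/25$. By (ii), $|\bar a|\ge1-0.08\,\varepsilon$.

Since $\omega\ge\alpha$, (8) gives $A-\omega B\le\rho$. Then (iii) and (iv) give
$$
m\le\frac{A^2}{\omega^2}+\frac\rho\omega\le0.15\,\varepsilon .
$$
Put $\alpha'=\alpha(1-0.15\,\varepsilon)$. Using $1/s\ge2-s$ for $s>0$,
$$
|\bar a+\alpha\bar b|\ge|\bar a|+\frac{\alpha'}{|\bar a|}\ge2\alpha'+(1-\alpha')|\bar a|\ge1+\alpha-0.23\,\varepsilon .
$$
By (8), $|\lambda|\ge1+\alpha-0.33\,\varepsilon$, which contradicts (7). Hence $r_*\ge\varepsilon^2/(50\sqrt{k-1})$.

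## 5. Matching upper bounds

### 5.1 A family of schemes

We use the variable $u=1-q$ and set $t(u)=\sqrt{\Phi'(1-u)}$. Then $t(0)=1$ and $0\le1-t(u)\le\beta u$. The schemes depend on three controls:

- a continuous angle $\theta(u)\in[0,\pi/2]$;
- a function $w(u)$;
- a function $Y_s(u)=(Y^1_s(u),Y^2_s(u))$, which vanishes unless $s\le1/2$ and $s\le u$.

We assume that $w$ and $Y$ are bounded and piecewise continuous. In pure models we also require $\int_0^1Y_s^1(u)\,du=0$ for each $s$.

**Lemma 8.** There is $K=K(\Phi)$ with the following property. Suppose that $\theta(0)>0$ and that, for all $U\in[0,1]$,
$$
\int_0^Uw^2\,du+K\int_0^Uds\int_0^1|Y_s(u)|^2du\le\int_0^U\sin^2\theta\,du. \tag{11}
$$
Then, for every $\lambda$, we have $r_*^2\le\int_0^1(R_1^2+R_2^2)\,du$, where
$$
R_1=(1+\alpha)\,t\cos\theta+2\alpha\int_0^u|t'|\cos\theta-\lambda+\alpha\int Y^1_s(u)\,ds,
$$
$$
R_2=t\,(\sin\theta-\alpha w)+\alpha\int Y^2_s(u)\,ds .
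$$
The same bound holds for $\theta=w=Y=0$.

*Proof.* We make two small changes, whose effect on $R_1,R_2$ is arbitrarily small. We set $w$ to zero near $u=0$ and $Y$ to zero near $s=0$, and we multiply both by a constant slightly below 1. Then (11) holds with uniform slack wherever its left side is nonzero.

*Step 1: the leading part.* Take $n+1$ two-dimensional blocks, with bases $e_i,e_i'$. Put
$$
q_i=i/n,\qquad u_i=1-q_i,\qquad \theta_i=\theta(u_i),\qquad x_i=n^{-1/2}\sum_{l\le i}e_l,\qquad x=x_n .
$$
Identify $e_i$ and $e_i'$, for $i\le n$, with $\sqrt n$ times the indicator of $[u_i,u_{i-1}]$ in the first and second component of $L^2([0,1];\mathbb R^2)$. Let $\mathcal H_i$ be the space $\mathcal H$ of the first $i$ blocks, and let $\Delta_i=\phi(x_i)-\phi(x_{i-1})$. In block $i+1$ use the rotated basis
$$
\nu_i=\cos\theta_i\,e_{i+1}+\sin\theta_i\,e'_{i+1},\qquad \mu_i=\sin\theta_i\,e_{i+1}-\cos\theta_i\,e'_{i+1}.
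$$
Set $W^*=0$ on the first block and on $\mu_n$, and set $W^*\nu_i=\Delta_i/|\Delta_i|$.

*Step 2: the correction.* Let $\Pi_i$ project on the orthogonal complement of $\Delta_i$ in $\mathcal H_i\ominus\mathcal H_{i-1}$. Let $M_i=D\phi(x)^*\Pi_iD\phi(x)$. For any $v$, the vector $\chi=\Pi_iD\phi(x)v$ satisfies
$$
D\phi(x)^*\chi=M_iv,\qquad |\chi|^2=v\cdot M_iv .
$$
The projection of $D\phi(x)v$ on $\mathcal H_i$ is $D\phi(x_i)v$ when $v$ lies in the first $i$ blocks. From (2) we therefore find:

- $M_ie_i'=\Phi'(q_i)e_i'$.
- $M_iv=(\Phi'(q_i)-\Phi'(q_{i-1}))\,v$ if $v$ lies in the first $i-1$ blocks and $v\perp x$.
- For $q_i\ge1/2$,
$$
M_ix_{i-1}=\Big(\frac{\kappa(q_i)}n+O(n^{-2})\Big)x_{i-1}+O(n^{-1})(x_i-x_{i-1}),\qquad \kappa=\Phi''+q\Phi'''-\frac{q\,\Phi''^2}{\Phi'} .
$$

Here $q\kappa/\Phi'$ is the variance of the degree $k$ under weights proportional to $kc_kq^{k-1}$. So $\kappa>0$ in mixed models. Take $K=2\max_{[1/2,1]}\max(1/\Phi'',1/\kappa)$, omitting $1/\kappa$ in pure models.

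For $i<n$ we can then choose $\chi_i$ in the range of $\Pi_i$ such that
$$
D\phi(x)^*\chi_i=-\frac{t(u_i)w(u_i)}{\sqrt n}\,e_i'+\frac1nY_{u_i}+\text{error},\qquad |\chi_i|^2\le\frac{w(u_i)^2+K\|Y_{u_i}\|^2}{n}.
$$
Here $Y_{u_i}$ is replaced by its cell averages. In pure models it is orthogonal to $x$, so the third item is not needed. The errors add up to a vector of norm $O(1/n)$. For large $n$, (11) gives
$$
\sum_{j\le i<n}|\chi_i|^2\le\frac1n\sum_{j\le i<n}\sin^2\theta_i\qquad\text{for all }j. \tag{12}
$$

*Step 3: interpolation.* Starting from 0, and in decreasing order of the index $i<n$, lay down consecutive intervals $I_i$ of length $\sin^2\theta_i/n$. In the same way lay down intervals $J_i$ of length $|\chi_i|^2$.

Define $W^*\mu_l$ in three moves. Send $\mu_l$ to $\mathbf 1_{I_l}/\sqrt{|I_l|}$, or to zero if $|I_l|=0$. Project on the span of the $\mathbf 1_{J_i}$. Then send $\mathbf 1_{J_i}$ to $\chi_i$.

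This map is a contraction, and it sends $n^{-1/2}\sum_{l<n}\sin\theta_l\,\mu_l$ to $\sum\chi_i$. By (12), $I_l$ overlaps $J_i$ only if $i\le l$, so the map is causal. The $\chi_i$ are orthogonal to all the $\Delta_l$. Hence $(W,x)$ is a scheme, with
$$
a=\sum_{i\le n}|\Delta_i|\,\nu_i,\qquad \psi=\frac1{\sqrt n}\sum_{i<n}\cos\theta_i\frac{\Delta_i}{|\Delta_i|}+\sum_{i<n}\chi_i .
$$

*Step 4: the limit.* As $n\to\infty$, $a$ converges in $L^2$ to $t(\cos\theta,\sin\theta)$. Moreover
$$
D\phi(x)^*\Delta_i=\Phi'(q_i)(x_i-x_{i-1})+\big(\Phi'(q_i)-\Phi'(q_{i-1})\big)x_{i-1}.
$$
So the first sum in $\psi$ contributes $t\cos\theta+2\int_0^u|t'|\cos\theta$ to the first component of $b$. The inequality $n|\Delta_i|^2\ge\Phi'(q_i)/d$ keeps this contribution uniformly bounded near $q=0$, so the convergence is dominated. Adding the contribution of the $\chi_i$, we get $a+\alpha b-\lambda x\to(R_1,R_2)$ in $L^2$. ∎

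### 5.2 Choice of the controls

The choice $\theta=w=Y=0$ is the incremental algorithm of [8]. It gives $R_1=\varepsilon t+\text{const}$ and $R_2=0$, so
$$
r_*^2\le\varepsilon^2\big(\Phi(1)-h_*^2\big).
$$
This matches Lemma 6 at $\alpha=0$. It also proves the upper bounds of Theorem 2 when $\varepsilon=0$ or $\varepsilon$ is bounded away from zero.

Now let $\varepsilon>0$ be small, so that in particular $\alpha\ge1/2$. With parameters $\sigma,\gamma\in(0,1)$ to be fixed, take
$$
\cos\theta=1-\sigma(1-u),\qquad w=(1-\gamma u)\sin\theta,\qquad \lambda=(1+\alpha)(1-\sigma).
$$
Then $\sigma(1-u)\le\sin^2\theta\le2\sigma$, and
$$
\int_0^U(\sin^2\theta-w^2)\,du\ge\frac{\gamma\sigma U^2}{6}. \tag{13}
$$
Without the $Y$ terms, $R_1$ and $R_2$ equal
$$
H_1=(1+\alpha)\sigma\int_0^ut-\varepsilon\int_0^u|t'|\cos\theta,\qquad H_2=t\sin\theta\,(\varepsilon+\alpha\gamma u).
$$

We use $Y$ to cancel all of this except the part of $H_2$ on $u<\varepsilon/\gamma$. Let $H=(H_1,\,H_2\mathbf 1_{u\ge\varepsilon/\gamma})$. Then $|H(u)|\le Mu$, with
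$$
M^2=(2\sigma+\beta\varepsilon)^2+8\gamma^2\sigma .
$$
Set
$$
Y_s(u)=-\frac{4H(u)}{\alpha u}\,\mathbf 1_{\{u/4\le s\le u/2\}} .
$$
This gives $\alpha\int Y_s\,ds=-H$ and $\int_0^U\|Y_s\|^2ds\le64M^2U^2$.

*Mixed models.* Take $\sigma=\ell\varepsilon^2$, where $\ell$ is a large constant.

*Pure models.* Choose $\sigma$ so that $\int_0^1H_1=0$, that is,
$$
\sigma=\frac{\varepsilon\int_0^1(1-u)|t'|}{(1+\alpha)\int_0^1(1-u)\,t+\varepsilon\int_0^1(1-u)^2|t'|},
$$
which is of exact order $\varepsilon$. Then subtract $2\,\mathbf 1_{[1/2,1]}\int_0^1Y_s^1\,du$ from $Y_s^1$. This enforces the constraint of zero mean. It leaves $\int Y_s\,ds$ unchanged, because $\int H_1=0$. It multiplies $\|Y_s\|^2$ by at most $(1+\sqrt2)^2<6$.

By (13), condition (11) holds in both cases as soon as $2304\,KM^2\le\gamma\sigma$. First fix $\gamma$ so small that the term $8\gamma^2\sigma$ in $M^2$ uses at most half of this allowance. The term $(2\sigma+\beta\varepsilon)^2$ uses at most the other half when $\ell$ is large and $\varepsilon$ is small. Lemma 8 then gives
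$$
r_*^2\le\int_0^{\varepsilon/\gamma}H_2^2\,du\le\frac{8\sigma\varepsilon^3}{\gamma}.
$$
This is $O(\varepsilon^5)$ for mixed models and $O(\varepsilon^4)$ for pure ones. Theorem 2 is proved. ∎

## 6. The flow at finite $N$

We prove Corollary 3 by simulating the flow with few evaluations.

By a net argument, the coefficient tensors of $f$ have bounded operator norms w.h.p. The polynomial map $F$ is then bounded and $C$-Lipschitz on the complex ball of radius 2. Hence there is a step $h>0$, independent of $N$, such that solutions started on the sphere are analytic and bounded for complex times of modulus at most $2h$. Over one step, the Taylor polynomial $X_j$ of order $j$ has error at most $C2^{-j}$.

Each Taylor coefficient costs one evaluation of $f$. Indeed, if $v_{j+1}$ is the next coefficient, then
$$
F(X_j(s))-X_j'(s)=(j+1)\,v_{j+1}\,s^j+O(s^{j+1}).
$$
Use this relation at a small $s=s_j$. Choosing $s_0\ll s_1\ll\cdots\ll1$ yields all the coefficients to any prescribed accuracy.

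Project on the sphere after each step. By Gronwall's inequality, the error at time $t$ is at most $Ce^{Ct}2^{-j}$. Taking $j=C(1+t)$, we approximate $x(t)$ within a fixed tolerance using $C(1+t)^2$ evaluations.

For $t\le c\sqrt N$, we may therefore apply Theorem 1(a), and also Lemma 5 combined with (7). Apply them on a time grid of small fixed spacing and take a union bound. The Lipschitz bounds extend the conclusions to intermediate times. Finally, $|F(x)|\le C|x-x^*|$ for every equilibrium $x^*$, which gives the bound on the distance. ∎

## 7. The stationary Lagrange multiplier

We prove Theorem 4. In this section $C$ denotes the correlation function, and we rescale time so that $\Phi(u)=\frac32u^2$, that is, $2g/\sqrt3=1$. The stationary DMFT equations of [1,2] read
$$
\dot R=-\lambda R+\Sigma*R,\qquad \Sigma=3\alpha\,CR,\qquad C=R*\check R*\Phi(C),
$$
with $R(0^+)=C(0)=1$. Here $R$ vanishes at negative times and $\check R(t)=R(-t)$.

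*A priori bounds.* Since $C\ge0$, we have $R\ge e^{-\lambda t}$. Let $\chi_t=\int_0^tR$ and $S=\int\Sigma$. Monotonicity of $C$ gives
$$
C(t)\ge\iint_{0\le s'\le s\le t}R(s)R(s')\,\Phi\big(C(t-s+s')\big)\,ds\,ds'\ge\tfrac34\chi_t^2\,C(t)^2 .
$$
Therefore
$$
S\le3\alpha\int_0^\infty\min\Big(1,\frac4{3y^2}\Big)dy=O(\alpha).
$$
Integrating the equation for $R$ gives $\chi_\infty(\lambda-S)=1$. Also $1=C(0)\le\frac32\chi_\infty^2$. Hence $\lambda$ is positive and bounded.

*A sum rule.* Inverting the two convolutions in the equation for $C$ gives
$$
\lambda^2C-C''-\int_0^\infty\Sigma(s)(\lambda+\partial_s)\big[C(t+s)+C(t-s)\big]ds+\Sigma*\check\Sigma*C=\tfrac32C^2. \tag{14}
$$
Together with Landau's inequality $\|C'\|_\infty^2\le2\|C\|_\infty\|C''\|_\infty$, this bounds $C'$ uniformly for small $\alpha$. Multiply (14) by $-C'(t)$ and integrate over $t>0$. Since $C'$ vanishes at $0$ and at infinity,
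$$
\lambda^2-1=2\int_0^\infty\Sigma\,(\lambda M+M')\,ds+O(\alpha^2),\qquad M(s)=-\int_0^\infty C'(t)\big[C(t+s)+C(t-s)\big]dt. \tag{15}
$$

*The limit $\alpha\to0$.* By (15), $\lambda\to1$. Then $\chi_\infty\to1$ and $R\ge e^{-\lambda t}$ imply that $R\to e^{-t}$ in $L^1$. By (14), $C$ converges locally in $C^1$ to $C_0=\mathrm{sech}^2(t/2)$. The probability densities $-C'$ converge in $L^1$ by Scheffé's lemma. Hence $M$ and $M'$ converge boundedly to their values $M_0$ and $M_0'$ at $C_0$, and
$$
\frac{\lambda-1}\alpha\to\lambda_1:=\int_0^\infty3\,C_0(s)\,e^{-s}\,(M_0+M_0')\,ds .
$$

*Evaluation.* Put $y=\tanh(s/2)$ and $z=\tanh(t/2)$. Then
$$
3C_0(s)e^{-s}=3(1-y)^2,\qquad C_0(t\pm s)=\frac{(1-z^2)(1-y^2)}{(1\pm zy)^2}.
$$
Expanding in $y$ and integrating over $z$ gives $M_0=(1-y^2)Z(y)$, with
$$
Z(y)=\sum_{n\ge0}\frac{2(2n+1)}{(n+1)(n+2)}\,y^{2n}.
$$
Integrating the term $M_0'$ by parts, we find
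$$
\lambda_1=-3+6\int_0^1(2-3y+y^3)Z(y)\,dy=-3+18\sum_{n\ge0}\frac1{(n+1)^2(n+2)^2}=6\pi^2-57. \qquad ∎
$$

## 8. Conclusions and Perspectives

Any amount of non-reciprocity hides all the equilibria, whatever their stability or abundance, from every procedure with at most $cN$ force evaluations. The residual force is bounded below by a time-independent quantity, $r_*$, and this bound is attained. The flow itself is not optimal. For $\Phi=2g^2u^2$ and $\alpha=0$, its stationary squared force is $2g^2/3$, three times $r_*^2=2g^2/9$.

Several questions remain open.

- We have no closed form for $r_*$ when $0<\alpha<1$.
- Corollary 3 stops at times of order $\sqrt N$. We expect it to hold for much longer.
- Algorithms that use the transposed Jacobian are outside our class. Their threshold is a separate problem.
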